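# Uniqueness for dissipative SQG without time continuity, by the maximum principle and Baire's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki proved that solutions of the dissipative surface quasi-geostrophic equation are unique in $L^\infty(0,T;L^{2/(\alpha-1)})$ for $1<\alpha\le 5/3$. We give a short proof from the maximum principle and Baire's theorem. It needs no energy inequality, no Littlewood–Paley theory and no existence theorem for the equation, and it works for all $1<\alpha<2$. We also recover all of Okazaki's Besov space results and extend them to $1\le\alpha\le2$.

## 1. Introduction

On $\mathbb R^2$ let $\Lambda=(-\Delta)^{1/2}$, $R=\nabla\Lambda^{-1}$ and $R^\perp=\nabla^\perp\Lambda^{-1}$. For $1\le\alpha\le2$ consider
$$\partial_t\theta+\operatorname{div}(u\theta)+\Lambda^\alpha\theta=0,\qquad u=R^\perp\theta .$$
Put
$$P_t=e^{-t\Lambda^\alpha},\qquad \mathcal DF(t)=-\int_0^tP_{t-t'}\operatorname{div}F(t')\,dt'.$$
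As in [O], a *solution in $L^\infty(0,T;X)$ with datum $\theta_0\in X$* is a real-valued $\theta$ in that space such that
$$\theta(t)=P_t\theta_0+\mathcal D(\theta R^\perp\theta)(t)\quad\text{in }\mathcal S'\text{ for a.e. }t. \tag{1}$$
The meaning of the product at negative regularity is recalled in Section 4.

### Previous results

Uniqueness in $C([0,T];L^{2/(\alpha-1)})$ is due to Ferreira [F] for $1<\alpha<2$ and to Iwabuchi and Ueda [IU] for $\alpha=2$. Iwabuchi and Okazaki [IO] treated time-continuous solutions in critical Besov spaces of regularity above $-1/2$.

Without time continuity or smallness, the best results I know are those of Okazaki [O, Theorems 1.2–1.5]. His main theorem is uniqueness in $L^\infty(0,T;L^{2/(\alpha-1)})$ for $1<\alpha\le5/3$. Its variants give uniqueness in $L^\infty(0,T;B^{1-\alpha+2/p}_{p,q})$ in three cases:

- $1<\alpha\le 5/3$, $p=4/(\alpha-1)$, $q=2$;
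- $1<\alpha\le5/3$, $2/(\alpha-1)\le p<4/(\alpha-1)$, $q<\infty$;
- $\alpha=1$, $2\le p<\infty$, $q<\infty$.

His proof, the only one I know, adapts the method of Lions and Masmoudi [LM]. It compares $\theta$ with a global time-continuous solution supplied by existence theory. Its key step is an iteration placing the difference in $L^\infty\dot H^{-1/2}\cap L^2\dot H^{(\alpha-1)/2}$, which forces $\alpha\le5/3$. An energy inequality is then closed with Bony's decomposition and a bilinear estimate from [IO].

### What is new

**Theorem A.** *Let $1<\alpha<2$, $p=2/(\alpha-1)$ and $T>0$. For each $\theta_0\in L^p$ there is at most one solution in $L^\infty(0,T;L^p)$.*

**Theorem B.** *Let $1\le\alpha\le2$, $2\le p<\infty$, $1\le q<\infty$ and $T>0$, and suppose $s=1-\alpha+2/p>-1/2$. For each $\theta_0\in B^s_{p,q}$ there is at most one solution in $L^\infty(0,T;B^s_{p,q})$.*

Theorem A contains Okazaki's main theorem, and Theorem B contains its three variants. Theorem B also covers the Lebesgue endpoint $\alpha=2$, since $L^2=B^0_{2,2}$. To my knowledge the cases $\alpha>5/3$ and $p>4/(\alpha-1)$ are new.

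The main contribution is the proof of Theorem A in Sections 2 and 3, which does without the key step of [O]. Classical uniqueness proofs use time continuity only to make the part of $\theta(t)$ above a large height uniformly small in $L^p$. The maximum principle would give this smallness too, but to justify it for a rough solution we need the smallness first. Baire's theorem breaks this circle.

Section 4 uses the same idea to prove Theorem B for $\alpha>1$. Section 5 treats $\alpha=1$ by a shortened energy argument. No result of [O], [F], [IU] or [IO] is used.

Several ingredients are borrowed. The use of maximal regularity for uniqueness is Monniaux's [Mo], and the use of a weak critical norm in Section 4 follows Meyer [Me]. The maximum principle is due to Resnick [R] and to Córdoba and Córdoba [CC]. The commutator structure of the nonlinearity goes back to [R] and is exploited for uniqueness in [Ma, IU, IO]. Applying Baire's theorem to a closed exceptional set is a classical device, familiar from the Looman–Menchoff theorem.

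## 2. Tools

### Conventions and linear estimates

In every case considered, $\operatorname{div}(\theta R^\perp\theta)\in L^\infty(0,T;W^{-3,r})$ for some $1<r<\infty$, by Hölder's inequality or by (10) below. So the right side of (1) is continuous from $[0,T]$ to $\mathcal S'$, and we use it to define $\theta(t)$ for every $t$.

By lower semicontinuity of the norm, $\theta(t)\in X$ for *every* $t$, with the same bound. By the semigroup law, (1) can be restarted at any time. It therefore suffices to show that two solutions with the same datum agree for a short time: one then restarts at the last time up to which they agree.

The operator $P_t$ is convolution with a probability density. We use two standard estimates, with $Q_\tau=(0,\tau)\times\mathbb R^2$ and $C$ independent of $t$ and $\tau$:
$$\|\nabla P_tf\|_b\le Ct^{-\frac1\alpha-\frac2\alpha(\frac1a-\frac1b)}\|f\|_a\qquad(1\le a\le b\le\infty), \tag{2}$$
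$$\|\Lambda^{\alpha-1}\mathcal DF\|_{L^r(Q_\tau)}\le C\|F\|_{L^r(Q_\tau)}\qquad(1<r<\infty). \tag{3}$$
The first follows from Young's inequality and scaling. The second is maximal regularity: the space-time symbol $-i\xi|\xi|^{\alpha-1}/(i\omega+|\xi|^\alpha)$ satisfies the hypotheses of the Marcinkiewicz multiplier theorem [S, Ch. IV].

### A continuity argument without continuity

**Lemma 1.** *Let $0<\delta\le\varepsilon$ and $\tau_n>0$. Let $m_n:[0,T]\to[0,\infty)$, $n\in\mathbb N$, be lower semicontinuous, with $m_n(t)\to0$ as $n\to\infty$ for each $t$. Call $a\in[0,T)$* good *if $m_n\le\varepsilon$ on $[a,a+\eta]$ for some $n$ and some $\eta>0$. Suppose that the implication*
$$m_n(a)\le\delta,\quad 0\le b-a\le\tau_n\quad\Longrightarrow\quad m_n(b)\le\varepsilon \tag{4}$$
*holds whenever all times in $(a,b)$ are good. Then it holds for all $n$ and all $a,b\in[0,T]$.*

*Proof.* It suffices to show that every time in $[0,T)$ is good. Otherwise let $S\ne\emptyset$ be the closure of the set of bad times. The closed sets $\{m_n\le\delta\}$ cover the compact set $S$. By Baire's theorem there are $n$ and an open interval $I$ with
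$$\emptyset\ne S\cap I\subset\{m_n\le\delta\}.$$
The interval $I$ contains a bad time $a_0$.

Take any $b\in I$ with $a_0\le b\le\min(a_0+\tau_n,T)$, and put $a=\max(S\cap[a_0,b])$. Then $m_n(a)\le\delta$ and all times in $(a,b)$ are good. Hence $m_n(b)\le\varepsilon$. Since $b$ was arbitrary, $a_0$ is good, a contradiction. ∎

We also use an elementary fact.

**(M)** *Let $G$ be continuous on $[a,b]$. If for each $t\in(a,b)$ we have $G\le G(t)$ on some interval $[t,t+\eta]$, then $G$ is nonincreasing on $[a,b]$.*

Indeed, for $a<t_1<t_2\le b$, the largest $t\in[t_1,t_2]$ with $G(t)\le G(t_1)$ must be $t_2$. Continuity handles $t_1=a$.

### The maximum principle for a Lipschitz drift

**Lemma 2.** *Let $1<r<\infty$ and let $u\in L^\infty(a,b;W^{1,\infty})$ be divergence free. Suppose that $f\in C([a,b];L^r)$ and $g\in L^1(a,b;L^r)$ satisfy $\partial_tf+\operatorname{div}(uf)+\Lambda^\alpha f=g$ in distributions. Then*
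$$\|f(t)\|_r\le\|f(a)\|_r+\int_a^t\|g\|_r\,dt'.$$
*If $g=0$, then $\int(|f(t)|-\lambda)_+\,dx$ is nonincreasing for each $\lambda>0$.*

*Proof.* This is classical, and we recall the argument. By Friedrichs' commutator lemma, the spatial mollifications $f_\nu$ solve the same equation with right sides $g_\nu\to g$ in $L^1L^r$. Let $\Phi(y)$ be $|y|^r$ or $(|y|-\lambda)_+$. Multiply the equation by $\Phi'(f_\nu)$, which is bounded in $L^{r'}$, and integrate. The transport term vanishes. By convexity and Jensen's inequality,
$$\int\Phi'(f_\nu)(P_hf_\nu-f_\nu)\le\int\Phi(P_hf_\nu)-\int\Phi(f_\nu)\le0 .$$
Dividing by $h\downarrow0$ gives $\int\Phi'(f_\nu)\Lambda^\alpha f_\nu\ge0$. Thus $\frac d{dt}\int\Phi(f_\nu)\le\|\Phi'(f_\nu)\|_{r'}\|g_\nu\|_r$, and both claims follow as $\nu\to\infty$. ∎

## 3. Proof of Theorem A

Let $\theta$ be a solution with $\|\theta(t)\|_p\le M$. Put $u=R^\perp\theta$, $r=p/2>1$ and
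$$m_n(t)=\big\|(|\theta(t)|-n)_+\big\|_p,\qquad G_\lambda(t)=\int(|\theta(t)|-\lambda)_+\,dx\quad(\lambda>0).$$
Clearly $m_n(t)\to0$ for each $t$. By Fubini's theorem,
$$m_n(t)^p=p(p-1)\int_n^\infty(\lambda-n)^{p-2}G_\lambda(t)\,d\lambda . \tag{5}$$

**Step 1: $G_\lambda$ is continuous.** We have $P_t\theta_0\in C([0,T];L^p)$. Also $\mathcal D(u\theta)\in C([0,T];L^r)$, because $u\theta\in L^\infty L^r$ and the factor $t^{-1/\alpha}$ in (2) is integrable. Now
$$|G_\lambda(t)-G_\lambda(t')|\le\int_A|\theta(t)-\theta(t')|\,dx,\qquad A=\{|\theta(t)|>\lambda\}\cup\{|\theta(t')|>\lambda\},$$
and $|A|\le2(M/\lambda)^p$. So $G_\lambda$ is continuous by Hölder's inequality. By (5) and Fatou's lemma, $m_n$ is lower semicontinuous.

**Step 2: a contraction estimate.** Let $E=L^r(0,\tau;L^p)$ and $\beta=\frac{\alpha-1}{2\alpha}$. For $g=g_1+g_2$,
$$\|\mathcal D(fg)\|_E\le C\big(\|g_1\|_{L^\infty L^p}+\tau^\beta\|g_2\|_{L^\infty L^{2p}}\big)\|f\|_E . \tag{6}$$
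For $g_1$, combine (3) with the Sobolev inequality $\|h\|_p\le C\|\Lambda^{\alpha-1}h\|_r$. For $g_2$, use (2) from $L^{2p/3}$ to $L^p$, which gives the integrable factor $t^{\beta-1}$.

Suppose that $m_n\le\varepsilon$ on $[0,\tau]$. Truncation at the heights $\pm n$ splits $\theta$ into a part of $L^p$ norm at most $\varepsilon$ and a part of $L^{2p}$ norm at most $(nM)^{1/2}$. Up to a constant, $u$ and its spatial mollifications $u_\nu$ split in the same way. By (6), we can fix $\varepsilon>0$, depending only on $\alpha$, with the following property. If $m_n\le\varepsilon$ on $[0,\tau]$ and $\tau$ is small in terms of $n$ and $M$, then
$$f\mapsto\mathcal D(fu),\quad f\mapsto\mathcal D(fu_\nu),\quad f\mapsto\mathcal D(\theta R^\perp f)\quad\text{have norm at most }\tfrac13\text{ on }E. \tag{7}$$
Define good times as in Lemma 1, with this $\varepsilon$.

**Step 3: the maximum principle holds just after a good time.** Translate the good time to $0$, and take $\tau$ so small that (7) holds. Since $u_\nu$ is bounded and $t^{-1/\alpha}$ is integrable, the linear Volterra equation
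$$f_\nu=P_t\theta(0)+\mathcal D(f_\nu u_\nu)$$
has a solution in $C([0,\tau];L^p)$. Since $u_\nu\in L^\infty W^{1,\infty}$, Lemma 2 gives $\int(|f_\nu(t)|-\lambda)_+\le G_\lambda(0)$. Moreover
$$\theta-f_\nu=\mathcal D\big((\theta-f_\nu)u_\nu\big)+\mathcal D\big(\theta(u-u_\nu)\big).$$
By (7) and (6), $\|\theta-f_\nu\|_E\le CM\|u-u_\nu\|_E\to0$. Fatou's lemma along a subsequence gives $G_\lambda(t)\le G_\lambda(0)$ for a.e. $t\in[0,\tau]$. By Step 1 this holds for all $t\in[0,\tau]$.

**Step 4: conclusion.** Suppose that all times in $(a,b)$ are good. By Steps 1 and 3 and (M), every $G_\lambda$ is nonincreasing on $[a,b]$. Then $m_n(b)\le m_n(a)$ by (5). So Lemma 1 applies with $\delta=\varepsilon$ and $\tau_n=T$. It shows that $m_n(0)\le\varepsilon$ implies $m_n\le\varepsilon$ on all of $[0,T]$.

Let $\theta$ and $\tilde\theta$ be solutions with datum $\theta_0$, and choose $n$ with $\|(|\theta_0|-n)_+\|_p\le\varepsilon$. Then (7) holds for both solutions when $\tau$ is small. Their difference $w=\theta-\tilde\theta$ satisfies
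$$w=\mathcal D(wu)+\mathcal D(\tilde\theta R^\perp w).$$
Hence $\|w\|_E\le\frac23\|w\|_E$, and $w=0$ on $[0,\tau]$. This proves Theorem A. ∎

*Remark.* We used only that $\theta\mapsto u$ is linear, bounded on $L^p$ and $L^{2p}$, and has divergence-free values. The cancellation special to SQG played no role.

## 4. Proof of Theorem B for $\alpha>1$

By the Besov embedding we may increase $p$, keeping $s=1-\alpha+2/p$. So assume that $-1/2<s<0$ and that none of the numbers
$$s_i=1-\alpha+2i/p\qquad(i=1,2,\dots)$$
is zero. Then $s_1=s$ and $p>2$. If $s_i<0$, then $i/p<1/2$, so $p/(i+1)>1$.

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$ and $f_j=\Delta_jf$. We use Bernstein's inequalities and the standard bound (see [HK])
$$\|P_tf_j\|_a\le Ce^{-ct2^{j\alpha}}\|f_j\|_a\qquad(0\le t\le1,\ j\ge0,\ 1\le a\le\infty). \tag{8}$$

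Write
$$N(f,g)=\tfrac12\operatorname{div}(fR^\perp g+gR^\perp f),\qquad \mathcal B(f,g)(t)=-\int_0^tP_{t-t'}N(f,g)\,dt'.$$
For distributions, $N(f,g)$ means $\sum_{k,l}N(f_k,g_l)$, and (1) means $\theta=P_t\theta_0+\mathcal B(\theta,\theta)$. We show below that this series converges absolutely. It therefore agrees with the symmetrized paraproduct definition in [O], and it equals $\lim_nN(S_nf,S_ng)$. In particular it respects dyadic scaling, and it is the usual expression when $f,g\in L^p$.

On an interval $[0,\tau]$ with $\tau\le1$, set $\omega_j(t)=1+t2^{j\alpha}$ and
$$\|f\|_{i,\kappa}=\sup_{0\le t\le\tau}\ \sup_{j\ge0}\ \omega_j(t)^\kappa\,2^{js_i}\|f_j(t)\|_{p/i},\qquad\kappa\in\{0,2\}.$$
Let $\|f\|_Y=\sup_j2^{js}\|f_j\|_p$, so that $\|f\|_{1,0}=\sup_t\|f(t)\|_Y$.

**Lemma 3.** *If $s_i<0$, then*
$$\omega_j(t)^\kappa\,2^{js_{i+1}}\|\Delta_j\mathcal B(f,g)(t)\|_{p/(i+1)}\le C\min(1,t2^{j\alpha})\,\|f\|_{i,\kappa}\|g\|_{1,\kappa}. \tag{9}$$

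*Proof.* Let $a=p/(i+1)$ and $\mu=\max(k,l)$. By Fourier supports, $\Delta_jN(f_k,g_l)$ vanishes unless either $|\mu-j|\le3$, or $\mu>j+3$ and $|k-l|\le2$. We claim that in both cases
$$\|\Delta_jN(f_k,g_l)\|_a\le C2^{2j-\mu}\|f_k\|_{p/i}\|g_l\|_p .$$
In the first case this follows from the inequalities of Hölder and Bernstein. In the second, $R^\perp$ acts on both $f_k$ and $g_l$ by convolution with $K_\mu=2^{2\mu}K(2^\mu\cdot)$, where $K$ is a fixed odd Schwartz function. For a test function $h$, oddness gives
$$2\langle N(f_k,g_l),h\rangle=-\iint K_\mu(x-y)\cdot\big(\nabla h(x)-\nabla h(y)\big)f_k(x)g_l(y)\,dx\,dy .$$
Since $\int|z||K_\mu(z)|\,dz=C2^{-\mu}$, this is bounded by $C2^{-\mu}\|\nabla^2h\|_{a'}\|f_k\|_{p/i}\|g_l\|_p$. Replacing $h$ by $\Delta_jh$ proves the claim.

Normalize $\|f\|_{i,\kappa}=\|g\|_{1,\kappa}=1$. Every nonzero term has $\mu\ge j-3$, so $\omega_k\omega_l\ge c\,\omega_j$. Because $s_i<0$, $s<0$ and $1+s_i+s>0$,
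$$\omega_j^\kappa\sum_{k,l}\|\Delta_jN(f_k,g_l)\|_a\le C2^j\sum_{k,l\le j+3}2^{-ks_i-ls}+C2^{2j}\sum_{\mu>j}2^{-\mu(1+s_i+s)}\le C2^{j(\alpha-s_{i+1})}. \tag{10}$$
Here we used $1-s_i-s=\alpha-s_{i+1}$. Now (9) follows from (8), the inequality $\omega_j(t)\le\omega_j(t-t')\omega_j(t')$, and
$$2^{j\alpha}\int_0^te^{-ct'2^{j\alpha}}\omega_j(t')^\kappa\,dt'\le C\min(1,t2^{j\alpha}).\qquad∎$$

**Step 1: small solutions.** By (8), and by (9) with $i=1$ followed by Bernstein's inequality, there are $A\ge1$ and $C_0$ such that
$$\|P_tf\|_{1,2}\le A\|f\|_Y,\qquad\|\mathcal B(f,g)\|_{1,\kappa}\le C_0\|f\|_{1,\kappa}\|g\|_{1,\kappa}.$$
Let $8AC_0\varepsilon\le1$ and $\delta=\varepsilon/(2A)$. If $\|f\|_Y\le\varepsilon$, the contraction principle gives a solution $v$ on $[0,1]$ with datum $f$ and $\|v\|_{1,2}\le2A\|f\|_Y$. Call it the *small solution*. It is locally bounded in $L^p$ for $t>0$. By Bernstein's inequality,
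$$\|v(t)\|_{W^{1,\infty}}+\|R^\perp v(t)\|_{W^{1,\infty}}\le C\varepsilon\sum_j2^{j\alpha}\omega_j(t)^{-2}\le C\varepsilon/t. \tag{11}$$

Let $\theta$ be any solution on $[0,\tau]$ with datum $f$ and $\|\theta\|_{1,0}<\infty$. Then $w=\theta-v$ satisfies $w=\mathcal B(w,\theta+v)$. Since $C_0(\varepsilon+2A\varepsilon)<1$,
$$\|\theta\|_{1,0}\le\varepsilon\quad\Longrightarrow\quad\theta=v\text{ on }[0,\tau]. \tag{12}$$

We also need a bound on $w$ when $\theta$ is not small. Let $i_*$ be the first index with $s_{i_*}>0$, and put $r=p/i_*>1$ and $\gamma=s_{i_*}/\alpha\in(0,1)$. Applying (9) with $\kappa=0$ for $i=1,\dots,i_*-1$ gives
$$\|w_j(t)\|_r\le C_\theta\,2^{-j\alpha\gamma}\min(1,t2^{j\alpha}).$$
Each $w_j$ is continuous in $L^r$, being the Duhamel integral of a function in $L^\infty L^r$ by (10). Summing over $j$ gives
$$w\in C([0,\tau];L^r),\qquad\|w(t)\|_r\le C_\theta\,t^\gamma . \tag{13}$$
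By (11), $\|R^\perp w\cdot\nabla v\|_r\le C_1\varepsilon t^{-1}\|w\|_r$. The constants $C_1$ and $\gamma$ depend only on $\alpha$ and $p$. We fix $\varepsilon$ so that also $C_1\varepsilon\le\gamma/2$.

**Step 2: good times.** Let $\theta$ be a solution in $L^\infty(0,T;B^s_{p,q})$. The rescaled functions $2^{-n(\alpha-1)}\theta(a+2^{-n\alpha}t,2^{-n}x)$ are again solutions. Put $\tau_n=2^{-n\alpha}$ and
$$m_n(t)=\big\|2^{-n(\alpha-1)}\theta(t,2^{-n}\cdot)\big\|_Y=\max\Big\{2^{ns}\|S_n\theta(t)\|_p,\ \sup_{j>n}2^{js}\|\theta_j(t)\|_p\Big\}.$$
These functions are lower semicontinuous because $\theta$ is continuous in $\mathcal S'$. They tend to $0$ pointwise because $s<0$ and $q<\infty$.

By (12), $\theta$ is a rescaled small solution just after each good time $t_0$. So, locally in some interval $(t_0,t_0+\eta]$, $\theta$ is bounded in $L^p$ and $u=R^\perp\theta$ is bounded in $W^{1,\infty}$. This property is unaffected by rescaling.

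**Step 3: verification of (4).** Suppose that $m_n(a)\le\delta$, that $0<b-a\le\tau_n$, and that all times in $(a,b)$ are good. After rescaling, $[a,b]$ becomes $[0,\tau]$ with $\tau\le1$, and $\|\theta(0)\|_Y\le\delta$. Let $v$ be the small solution with this datum, and let $w=\theta-v$. By (13),
$$G(t)=t^{-\gamma/2}\|w(t)\|_r,\qquad G(0)=0,$$
is continuous on $[0,\tau]$.

For each $t_0\in(0,\tau)$, on the interval $(t_0,t_0+\eta]$ from Step 2 we have
$$\partial_tw+\operatorname{div}(uw)+\Lambda^\alpha w=-R^\perp w\cdot\nabla v .$$
The right side has $L^r$ norm at most $\frac\gamma{2t}\|w\|_r$. By Lemma 2 and Gronwall's inequality, $G$ is nonincreasing on that interval, and by continuity on its closure. By (M), $G$ is nonincreasing on $[0,\tau]$, so $G=0$. Hence $\|\theta(\tau)\|_Y=\|v(\tau)\|_Y\le2A\delta=\varepsilon$, which is (4).

**Step 4: conclusion.** By Lemma 1, (4) holds unconditionally. Given two solutions with the same datum, choose $n$ with $m_n(0)\le\delta$. Both satisfy $m_n\le\varepsilon$ on $[0,\min(\tau_n,T)]$. By (12), both equal the same rescaled small solution there. ∎

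## 5. Proof of Theorem B for $\alpha=1$

Here we keep the $\dot H^{-1/2}$ energy used in [Ma] and [O], and shorten both its justification and its estimate.

Let $X=B^{2/p}_{p,q}$. Recall that $X$ embeds in $BMO$ and in $L^m$ for $p\le m<\infty$, that Schwartz functions are dense in $X$, and that $R$ is bounded on $X$. We quote two published results.

- **Local existence** [CMZ, Theorem 1.2], also used in [O]. If $\alpha=1$, $2\le p<\infty$, $1\le q<\infty$ and $\theta_0\in X$, there are $\tau>0$ and a solution $v\in C([0,\tau];X)$ with datum $\theta_0$.
- **The commutator theorem** [CRW]. For each Riesz transform, $\|[b,R_i]\|_{L^2\to L^2}\le C\|b\|_{BMO}$.

It suffices to show that any solution $\theta\in L^\infty(0,T;X)$ with datum $\theta_0$ equals $v$ for a short time. We have
$$w:=\theta-v=\mathcal DF,\qquad F=\theta R^\perp w+wR^\perp v .$$
Fix an even integer $m\ge\max(p,4)$, so that $\theta,v,w\in L^m(Q_\tau)$. If $w\in L^{m/k}(Q_\tau)$ for an integer $1\le k<m/2$, then $F\in L^{m/(k+1)}(Q_\tau)$ by Hölder's inequality. By (3) with $\alpha=1$, so is $w$. Hence $w,F\in L^2(Q_\tau)$.

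For a.e. $\xi$ we have $\partial_t\hat w+|\xi|\hat w=-i\xi\cdot\hat F$ and $\hat w(0,\xi)=0$. Multiply by $|\xi|^{-1}\overline{\hat w}$, take real parts, and integrate in $t$ and then in $\xi$. Since $R^\perp w\cdot Rw=0$ pointwise,
$$\tfrac12\|w(t)\|_{\dot H^{-1/2}}^2+\int_0^t\|w\|_2^2\,dt'=\int_0^t\!\!\int F\cdot Rw\,dx\,dt'=\int_0^tJ(R^\perp v)\,dt', \tag{14}$$
where, by the antisymmetry of $R_i$,
$$J(b):=\int w\,b\cdot Rw\,dx=\tfrac12\sum_i\int w\,[b_i,R_i]w\,dx .$$
In particular the left side of (14) is bounded.

The commutator theorem gives $|J(b)|\le C_2\|b\|_X\|w\|_2^2$. For a Schwartz field $b$ we also have
$$|J(b)|\le C\big\||\xi|\hat b\big\|_1\,\|w\|_{\dot H^{-1/2}}^2 .$$
This follows from Plancherel's theorem, Young's inequality and the elementary bound
$$\Big|\frac\xi{|\xi|}-\frac\zeta{|\zeta|}\Big|\le\frac{|\xi-\zeta|}{|\xi|^{1/2}|\zeta|^{1/2}} .$$

By density and the continuity of $v$, we can choose a Schwartz field $b$ and decrease $\tau$ so that $C_2\|R^\perp v(t)-b\|_X\le1$ on $[0,\tau]$. The term $J(R^\perp v-b)$ is then absorbed by the dissipation in (14), leaving
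$$\|w(t)\|^2_{\dot H^{-1/2}}\le C_b\int_0^t\|w\|^2_{\dot H^{-1/2}}\,dt'.$$
Gronwall's inequality gives $w=0$ on $[0,\tau]$. This completes the proof of Theorem B. ∎

## References

[CC] A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).

[CMZ] Q. Chen, C. Miao, Z. Zhang, *A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation*, Comm. Math. Phys. 271 (2007); arXiv:math/0607020.

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

[F] L. C. F. Ferreira, *On the uniqueness for sub-critical quasi-geostrophic equations*, Commun. Math. Sci. 9 (2011).

[HK] T. Hmidi, S. Keraani, *Global solutions of the super-critical 2D quasi-geostrophic equation in Besov spaces*, Adv. Math. 214 (2007).

[IO] T. Iwabuchi, T. Okazaki (2026), uniqueness for SQG in critical non-homogeneous Besov spaces, as cited in [O].

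[IU] T. Iwabuchi, R. Ueda (2024), uniqueness for SQG with $\alpha=2$, as cited in [O].

[LM] P.-L. Lions, N. Masmoudi, *Uniqueness of mild solutions of the Navier–Stokes system in $L^N$*, Comm. Partial Differential Equations 26 (2001).

[Ma] F. Marchand, *Weak-strong uniqueness criteria for the critical quasi-geostrophic equation*, Physica D 237 (2008).

[Me] Y. Meyer, *Wavelets, paraproducts, and Navier–Stokes equations*, in Current Developments in Mathematics 1996, International Press, 1997.

[Mo] S. Monniaux, *Uniqueness of mild solutions of the Navier–Stokes equation and maximal $L^p$-regularity*, C. R. Acad. Sci. Paris Sér. I 328 (1999).

[O] T. Okazaki, *Uniqueness of the dissipative SQG without time-continuity assumption*, arXiv preprint, June 2026.

[R] S. Resnick, *Dynamical problems in non-linear advective partial differential equations*, Ph.D. thesis, University of Chicago, 1995.

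[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
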